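\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Arbitrary jumping of the nef cone\\ for K-stable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\Hom{\text{Hom}}
\def\Cl{\text{Cl}}
\def\Nef{\text{Nef}}
\def\Aut{\text{Aut}}
\def\Proj{\text{Proj}\, }
\def\sst{\text{ss}}
\def\git{/\!/}
\def\tv{\widetilde{V}}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

The nef cone of a Fano variety is rational polyhedral, and its faces
describe the contractions of the variety. By a theorem of Wi\'sniewski,
this cone does not change in a family of smooth complex Fano varieties
\cite{Wdef, Wrig}. De Fernex and Hacon extended that to $\Q$-factorial
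terminal Fano varieties of dimension at most 3, and to the Gorenstein
ones of dimension 4 \cite{DH}. Totaro found that the nef cone can jump
in the next cases \cite[Theorems 1.1 and 2.1]{Totaro}. In his examples,
$\P^a\times \P^b$ or the blow-up of a line in $\P^4$ degenerates to a
$\Q$-factorial terminal Fano variety, and one edge of the 2-dimensional
nef cone moves inward.

Some restrictions hold in every dimension. Consider a family of
$\Q$-factorial terminal Fano varieties $Y_b$ over a smooth variety $B$,
with the spaces $N^1(Y_b)$ identified. A nef divisor on a Fano variety
is semi-ample, and its sections extend to nearby fibers. So the set
of $b$ where a given class is nef is open. Also, only finitely many
cones occur, by noetherian induction and generic constancy of the nef
cone (see Choi-Li-Zhou \cite{CLZ} for a general statement).
We summarize these two properties by saying that the function
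$b\mapsto \Nef(Y_b)$ is {\it semicontinuous}.

In this paper we show that there is no other local restriction.
Every semicontinuous function with values in full-dimensional strictly
convex rational polyhedral cones is, near any point of $B$, the nef cone
function of a family of $\Q$-factorial terminal Fano varieties
(Theorem \ref{main}). Thus any cone can jump to any subcone, along any
closed subset of the base. The divisor class lattice and the
anticanonical class can be prescribed as well. The dimension has to be
allowed to grow, because of Birkar's boundedness theorem \cite{Birkar}.

More is true: all the fibers can be taken to be K-stable. The special
fibers in Totaro's Fano examples are K-unstable, being nontrivial
degenerations of the K-polystable variety $\P^a\times \P^b$ or
degenerations of a K-unstable variety. So his examples left open the
possibility that the nef cone is locally constant on the moduli space
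of K-stable terminal $\Q$-factorial Fano varieties. We find that it
varies there in every possible way.

One would like the general fiber to be smooth, as it is in Totaro's
examples. We achieve that, with all fibers K-stable, factorial and
terminal, whenever the cones agree near one simple extremal ray
(Theorem \ref{smooth}). It follows that every jump occurs on a facet
of the nef cone in a degeneration of K-stable Fano manifolds
(Corollary \ref{facet}). Finally, in every odd dimension at least 17,
there is a K-stable Fano variety with just two ordinary double points
whose nef cone grows when it is smoothed (Theorem \ref{nodes}).

We leave two questions open. We do not know whether Theorem \ref{main}
holds with a smooth general fiber for all cones, with no increase in the
Picard number. We also do not know the least dimension of a K-stable
example.

The equation $tz=h(x)$, which creates a wall only when $t=0$, is taken
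from Totaro's examples. The new problems are to create many walls
in prescribed positions without creating others, and to make the result
K-stable. For the latter we pass to a double cover, a method which goes
back to Arezzo-Ghigi-Pirola \cite{AGP} and Dervan \cite{Dervan}.
We work over the complex numbers. References for the terminology are
Koll\'ar-Mori \cite{KM} and Xu \cite{Xu}.

\section{K-stable complete intersections in toric varieties}

Let $M=\Z^{\rho}$ and $T=\Hom(M,\C^*)$. Consider a polynomial ring graded
by $M$ such that the degrees of the variables, called the {\it weights},
are nonzero and lie in a strictly convex cone. For a point $v$ of the
corresponding affine space, let $\sigma(v)\subset \R^{\rho}$ be the cone
spanned by the weights of the variables which are nonzero at $v$.
Fix $\kappa\in M$, and call $v$ {\it semistable} if $\kappa\in\sigma(v)$.
For a $T$-invariant closed subscheme $V$, let $V^{\sst}$ be its set of
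semistable points, and put
$$V\git T=\Proj \bigoplus_{m\geq 0}O(V)_{m\kappa},\qquad
C(V)=\bigcap_{v\in V^{\sst}}\sigma(v).$$
We first recall a standard dictionary (see \cite{HK} and
\cite[sections 3.2 and 3.3]{ADHL}).

\begin{lemma}
\label{cox}
Let $V$ be a complete intersection defined by homogeneous polynomials.
Suppose that $\kappa$ is in the interior of $\sigma(v)$ for all
$v\in V^{\sst}$. Suppose also that, outside a closed subset of codimension
at least 4, $V$ is smooth and consists of semistable points with trivial
stabilizer. Then $X=V\git T$ is a normal $\Q$-factorial projective
variety with $\Cl(X)=M$ and Cox ring $O(V)$. The class $-K_X$ is the sum
of the weights of all the variables minus the sum of the degrees of the
equations, and $\Nef(X)=C(V)$.
\end{lemma}

{\bf Proof. }By Grothendieck's theorem \cite[Corollaire XI.3.14]{SGA2},
the local ring of $V$ at the origin is factorial. So the graded ring
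$O(V)$ is factorial, and its units are constant. The map $V^{\sst}\arrow X$
is a geometric quotient with finite stabilizers, and it is a $T$-torsor
outside codimension 2. That gives the class group, the Cox ring, and
$\Q$-factoriality. The formula for $K_X$ is adjunction. A class $L\in M$
has a positive multiple with a section nonzero at $v$ if and only if
$L\in\sigma(v)$. So $C(V)$ is the semi-ample cone. It is equal to the
nef cone because the Cox ring is finitely generated. \qed

\medskip

The constructions in this paper start from the following data.
\begin{itemize}
\item[(a)] Linearly independent vectors $e_1,\ldots,e_{\rho}\in M$,
spanning a cone $\Sigma$; a basis $f_1,\ldots,f_{\rho}$ of $M$ contained
in $\Sigma$ (possibly $f_i=e_i$); and finitely many variables $z$ with
nonzero weights in $\Sigma\cap M$. By the weights we now mean the $e_i$,
the $f_i$, and the weights of the variables $z$.
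\item[(b)] Vectors $\kappa,\eta\in M$ in the interior of $\Sigma$. We assume
that no cone spanned by fewer than $\rho$ weights contains $\kappa$, and
that every cone spanned by weights which contains $\kappa$ also contains
$\eta$. (The second condition is automatic for $\eta=\kappa$.)
\item[(c)] Degrees $d_1,\ldots,d_c\in M$, each of which is a sum of at least
two of the $e_i$, with repetitions allowed.
\end{itemize}
Each set of $\rho$ weights whose cone contains $\kappa$ generates a
subgroup of finite index in $M$. Let $r$ be the least common multiple
of these indices.

\begin{theorem}
\label{machine}
Given these data, we can adjoin variables $x$ of the weights $e_i$ and
$f_i$, more than any given number of each weight, and choose a positive
multiple $N$ of $r$, polynomials $h_1(x),\ldots,h_c(x)$ of degrees
$d_1,\ldots,d_c$, and a polynomial $g(x,z)$ of degree $2N\eta$, with the
following properties. The $h_j$ involve only variables of the weights
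$e_i$. For polynomials $F_1,\ldots,F_c,G$ in $x$ and $z$ of degrees
$d_1,\ldots,d_c,2N\eta$, put
$$V=\{F_1=\cdots=F_c=0\},\qquad \tv=\{F_1=\cdots=F_c=0,\ w^2=G\},$$
where $w$ is a new variable of weight $N\eta$. Then, for $(F,G)$ in a
Zariski open neighborhood ${\cal U}$ of $(h,g)$, the quotients
$Y=\tv\git T$ form a flat projective family of K-stable $\Q$-factorial
terminal Fano varieties, with
$$\Cl(Y)=M,\qquad -K_Y=\kappa,\qquad \Nef(Y)=C(V).$$
If $r=1$, then these varieties are factorial local complete intersections.
\end{theorem}

We recall what we need about K-stability. Let $X$ be a klt projective
variety with an ample $\Q$-divisor $L$. For a divisor $E$ over $X$, let
$A_X(E)$ be its log discrepancy. Let $S(E)$ be the limit, over
sufficiently divisible $m$, of $1/m$ times the average order of vanishing
along $E$ of a basis of $H^0(X,mL)$ adapted to $E$. Define
$\delta(X;L)=\inf_E A_X(E)/S(E)$. We use the following results.
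\begin{itemize}
\item If $X$ is toric, then $\delta(X;L)$ is the minimum of $1/S(E)$ over
the torus-invariant prime divisors $E\subset X$ \cite[section 7]{BJ}.
\item The invariant $\delta$ is lower semicontinuous in $\Q$-Gorenstein
families of polarized klt varieties \cite{BL}, and K-stability is open in
$\Q$-Gorenstein families of klt Fano varieties \cite{BL, LXZ}.
\item A klt log Fano pair $(X,\Delta)$ is K-stable if
$\inf_E A_{X,\Delta}(E)/S(E)>1$ for $L=-(K_X+\Delta)$ \cite{FO, BJ, Xu}.
Its automorphism group is then finite \cite{BX}.
\item If $\pi:Y\arrow X$ is a finite Galois cover with
$K_Y=\pi^*(K_X+\Delta)$ and $(X,\Delta)$ is K-polystable, then $Y$ is
K-polystable \cite{LZ, Zhuang}. If also $\Aut(Y)$ is finite, then $Y$ is
K-stable.
\end{itemize}

{\bf Proof. }We begin by choosing the variables. Write vectors in
$\Sigma$ as $\gamma=\sum \gamma_ie_i$. The variables $x$ of one weight
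will be called a {\it block}. Let $n_i$ be the number of variables in the
block of weight $e_i$, minus $c$. There is a positive multiple $m_0$ of
$r$ such that every monomial whose degree is a multiple of $m_0\kappa$ is
a product of monomials of degree $m_0\kappa$. We can take $m_0$ to depend
only on the set of weights, since a monomial can be factored as soon as
its collection of weights can. We require:
\begin{itemize}
\item[(1)] The sum of the weights of all the variables $x$ and $z$, minus
$\sum d_j$, is $\kappa+N\eta$, where $N$ is a positive multiple of $r$.
\item[(2)] There are enough variables of the weights $e_i$ to write down
polynomials $h_j=p_{j1}+p_{j2}+p_{j3}$ of degree $d_j$, where the $p_{jl}$
are squarefree monomials, no two of which have a variable in common.
Every block has at least $c+5$ variables, and more than $r$ of them occur
in no $h_j$.
\item[(3)] For every weight $\gamma$, there is an $i$ with
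$n_i\gamma_i>4\kappa_i$.
\item[(4)] The vector $m_0\kappa-N\eta$ is not in $\Sigma$.
\end{itemize}
To arrange this, first take many variables of each weight $f_i$, in such a
way that the sum in (1) is congruent to $\kappa$ modulo $\oplus \Z e_i$.
Since $r\eta$ is a positive integral combination of the $e_i$, we can then
satisfy (1) for any large multiple $N$ of $r$ by adding variables of the
weights $e_i$. Their numbers tend to infinity with $N$, and so (2), (3), (4)
hold for $N$ large.

Let $A$ be the locus where all the variables of some block vanish.
It has codimension at least $c+5$ in affine space. Points outside $A$ are
semistable and have trivial stabilizer. At any semistable point, $\kappa$
lies in the interior of the cone spanned by the weights of some $\rho$
nonzero variables, by (b) and Carath\'eodory's theorem. So the stabilizer
of the point is killed by $r$, and some monomial of degree $N\eta$ is nonzero
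there.

Let $U=\{h_1=\cdots=h_c=0\}$ and $X=U\git T$. We first show that $X$ is
terminal. The variety $U$ is a product of an affine space with
hypersurfaces $W=\{p_1+p_2+p_3=0\}$. At a singular point of $W$, two
variables of each $p_l$ vanish. So $W$ is smooth outside codimension 5.
Thus Lemma \ref{cox} applies to $U$, and $-K_X=\kappa+N\eta$.
The divisor $p_1p_2(p_3+\epsilon p_1+\epsilon p_2)=0$ in affine space has
normal crossings for $\epsilon=0$. By semicontinuity, it is log canonical
at the origin for small $\epsilon$. Rescaling the variables shows that it
is log canonical everywhere for $\epsilon=1$. By adjunction,
$(W,\{p_1=0\}+\{p_2=0\})$ is log canonical. Both Cartier divisors here
contain the singular locus of $W$, and so every divisor centered in that
locus has log discrepancy at least 2 with respect to $W$. Hence $W$ and $U$
are terminal. It follows that $X$ is terminal on the image of the locus
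where $T$ acts freely.

At a point with nontrivial stabilizer, all the variables of some weight
$f_i$ vanish. Choose $r+1$ of them which occur in no $h_j$, and let
$D_0,\ldots,D_r$ be the divisors they define on $X$. The corresponding
pair on $U$ is log canonical, by the product structure of $U$. Locally in
the etale topology, $X$ is the quotient of a slice in $U^{\sst}$ by a finite
group acting freely in codimension 1. So $(X,\sum D_l)$ is log canonical
\cite[Proposition 5.20]{KM}. Each $rD_l$ is Cartier. Therefore a divisor $E$
whose center lies in all the $D_l$ has $A_X(E)\geq (r+1)/r>1$. This proves
that $X$ is terminal.

Next, we show that $\delta(X;\kappa)>2$. Rescaling one variable in each
$p_{j3}$ degenerates $U$ to the normal toric variety
$U'=\{p_{j1}+p_{j2}=0\text{ for all }j\}$. This gives a $\Q$-Gorenstein
degeneration of $X$ to the toric variety $X'=U'\git T$. By semicontinuity
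and the toric formula, it suffices to show that $S(E)<1/2$ for each
torus-invariant prime divisor $E$ on $X'$. Such a divisor is given either
by the vanishing of one variable which occurs in none of the binomials, or
by the vanishing of one variable of $p_{j1}$ and one of $p_{j2}$. These
variables vanish to order 1 along $E$, and the others do not vanish.
So the order of a monomial along $E$ is the sum of at most two of its
exponents.

The monomials of degree $m\kappa$ which are divisible by no $p_{j1}$ form a
basis of $O(U')_{m\kappa}$ consisting of torus eigenvectors. This basis is
the union, over all ways of deleting one variable from each $p_{j1}$, of the
sets of all monomials of degree $m\kappa$ in the remaining variables. The
overlaps of these sets are negligible as $m\arrow\infty$. So fix such a
deletion, and let $Q$ be the polytope of nonnegative real exponent vectors
of degree $\kappa$ in the remaining variables. It suffices to show that each
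exponent has mean less than $1/4$ on $Q$.

There remain $n_i'\geq n_i$ variables of weight $e_i$, and their exponents
add up to at most $\kappa_i$. By symmetry, each has mean at most
$\kappa_i/n_i$, which is less than $1/4$ by (3). Now let $u$ be a variable
of some other weight $\gamma$. Fix the exponents of all the variables
other than $u$ whose weight is not one of the $e_i$. That leaves a degree
$\beta\in\Sigma$ with $\beta_i\leq\kappa_i$. The exponent $s\geq 0$ of $u$
then has density proportional to
$$\prod_i \max(\beta_i-s\gamma_i,0)^{n_i'-1}.$$
All the factors are nonincreasing in $s$. So the mean of $s$ is at most the
mean for the density given by any one factor with $\gamma_i>0$, which is
$\beta_i/(\gamma_i(n_i'+1))$. For $i$ as in (3), this is less than $1/4$.
We have shown that $\delta(X;\kappa)>2$.

The class $N\eta$ is a basepoint-free line bundle $L$ on $X$. Let $g$ be a
general polynomial of degree $2N\eta$, and $D\subset X$ its divisor. Then
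$(X,D)$ is log canonical \cite[Lemma 5.17]{KM}, and so
$A_{X,D/2}(E)\geq A_X(E)/2$ for all $E$. Since $-(K_X+D/2)=\kappa$ and
$\delta(X;\kappa)>2$, the pair $(X,D/2)$ is K-stable.

For any $(F,G)$, a point $(v,w)$ of $\tv$ with $w\neq 0$ has $G(v)\neq 0$,
and hence $\eta\in\sigma(v)$. So $\sigma(v,w)=\sigma(v)$ at all points of
$\tv$, and $C(\tv)=C(V)$. For $(F,G)=(h,g)$, Bertini's theorem shows that
$\tv$ is smooth except over $A$ and the singular locus of $U$. So Lemma
\ref{cox} applies to $\tv$. It gives the stated class group and nef cone of
$Y$, and $-K_Y=(\kappa+N\eta)+N\eta-2N\eta=\kappa$.

Here $Y$ is the double cover of $X$ branched along $D$. It is a general
member of a basepoint-free linear system on the total space of $L$, and so
it is terminal \cite[Lemma 5.17]{KM}. It is K-polystable, since $(X,D/2)$ is
K-stable. By (4), no monomial of degree $m_0\kappa$ involves $w$. So the
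morphism defined by $|-m_0K_Y|$ is the double cover $Y\arrow X$ followed by
an embedding. Therefore $\Aut(Y)$ maps to the finite group $\Aut(X,D)$ with
kernel of order 2. So $Y$ is K-stable.

Finally, let $(F,G)$ vary. Since $\tv$ is a cone, being a complete
intersection which is smooth outside codimension 4 is an open condition on
$(F,G)$. The locus $A$ has codimension at least 4 in any such $\tv$. So Lemma
\ref{cox} applies in a neighborhood of $(h,g)$. There the varieties $\tv$
form a flat family, as do their quotients, and $r$ times the relative
canonical class of the family of quotients is Cartier. K-stability is an
open condition, and so is having terminal singularities
\cite[chapter VI]{Nakayama}. That gives the neighborhood ${\cal U}$. If $r=1$,
then $\tv^{\sst}\arrow Y$ is a $T$-torsor, and so $Y$ is a factorial local
complete intersection. \qed

\section{Arbitrary jumping of the nef cone}

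Let $B$ be a smooth irreducible affine variety with a point $0$, and let
$\rho\geq 2$. A {\it semicontinuous family of cones} on $B$ assigns to each
$b\in B$ a full-dimensional strictly convex rational polyhedral cone
$C_b\subset\R^{\rho}$, in such a way that only finitely many cones occur and
$\{b\in B: L\in C_b\}$ is Zariski open for each $L\in\R^{\rho}$.

\begin{theorem}
\label{main}
Let $C_b\subset \R^{\rho}$ be a semicontinuous family of cones on $B$, and
let $\kappa$ be any point of $\Z^{\rho}$ in the interior of $C_0$. After
replacing $B$ by an open neighborhood of $0$, there is a flat projective
morphism $Y\arrow B$ whose fibers are K-stable $\Q$-factorial terminal Fano
varieties, with
$$\Cl(Y_b)=\Z^{\rho},\qquad -K_{Y_b}=\kappa,\qquad \Nef(Y_b)=C_b$$
for all $b\in B$. These identifications are given by divisor classes on $Y$.
\end{theorem}

For example, let $C'\subset C$ be any two full-dimensional strictly convex
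rational polyhedral cones, and $Z\subset B$ any closed subset containing $0$.
We can take $C_b=C'$ for $b\in Z$ and $C_b=C$ otherwise. In particular, the
nef cone of the special fiber can lie in the interior of that of the general
fiber (apart from the origin), and the two can have unrelated combinatorial
types.

Each facet will come from a group of $\rho-1$ variables whose weights span
it. The danger is that weights from different groups span further walls
which cut through the cone. The next lemma avoids that by placing the
weights far away.

\begin{lemma}
\label{weights}
Let $P\subset\R^{\rho}$ be a full-dimensional strictly convex rational
polyhedral cone. Let $\lambda_1,\ldots,\lambda_J$ be pairwise non-proportional
nonzero rational linear forms, each vanishing at some nonzero point of $P$.
Then there are vectors $e_i$, $f_i$ ($1\leq i\leq\rho$) and $\gamma_{jk}$
($1\leq j\leq J$, $1\leq k\leq\rho-1$) in $M$ such that:
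\begin{itemize}
\item[(i)] The $e_i$ are linearly independent, and the interior of the cone
$\Sigma$ they span contains $P-0$. The $f_i$ form a basis of $M$ and lie in
$\Sigma$. Each $\gamma_{jk}$ is a positive integral combination of all the
$e_i$.
\item[(ii)] The $j$th group $\gamma_{j1},\ldots,\gamma_{j,\rho-1}$ is a basis
of $\ker\lambda_j$, and its cone contains $P\cap\ker\lambda_j$.
\item[(iii)] The cone spanned by any collection of at most $\rho-1$ of the
vectors $e_i,f_i,\gamma_{jk}$, other than one of the groups, meets $P$ only
at 0.
\end{itemize}
\end{lemma}

{\bf Proof. }Choose a rational linear form $l$ which is positive on $P-0$.
If $\rho\geq 3$, we take it outside the span of any two of the $\lambda_j$.
Put $d=\rho-1$, and identify the slice $\{l=1\}$ with $\R^d$ over $\Q$.
Then $P$ becomes a polytope, and $\ker\lambda_j$ becomes an affine
hyperplane $q_j+H_j$, where $q_j$ is a rational point and $H_j$ is a linear
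hyperplane. If $d\geq 2$, the $H_j$ are distinct.

Choose rational points $u_{j1},\ldots,u_{jd}$ which are the vertices of a
simplex in $H_j$ with 0 in its relative interior. Choose rational points
$u_1,\ldots,u_{\rho}$ which are the vertices of a simplex in $\R^d$ with 0
and all the $u_{jk}$ in its interior. For a general choice, any collection
of at most $d$ of these vectors, other than a whole group
$u_{j1},\ldots,u_{jd}$, is linearly independent. It is enough to check that
each such collection can be made independent, and we choose its vectors one
at a time. The only possible obstacle is that there are $d$ vectors, the
last must lie in some $H_j$, and the first $d-1$ span $H_j$. We avoid that by
starting with a vector from outside the $j$th group and choosing it outside
$H_j$. In particular, the convex hull of such a collection does not contain 0.

Let $R$ be a large integer. Take $e_i\in M$ on the ray through $Ru_i$, and
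$\gamma_{jk}\in\oplus\Z e_i$ on the ray through $q_j+Ru_{jk}$. Every nonempty
open cone contains a basis of $M$. So we can take a basis $f_i$ on rays
through points of $\Sigma\cap\{l=1\}$ at distance at most 1 from $Ru_1$.
Now rescale $\R^d$ by $1/R$ and let $R$ tend to infinity. The polytope
shrinks to 0, while the points representing $e_i$, $f_i$, $\gamma_{jk}$ tend
to $u_i$, $u_1$, $u_{jk}$. So (i), (ii), (iii) hold for $R$ large. \qed

\medskip

{\bf Proof of Theorem \ref{main}. }By semicontinuity, $C_b$ is equal to
a fixed cone $P$ for general $b$, and $P$ contains all the $C_b$. Let
$\lambda_j\geq 0$ be the distinct inequalities which define facets of the
various cones $C_b$. The set
$$Z_j=\{b\in B:\lambda_j\geq 0\text{ on }C_b\}$$
is closed, and $C_b$ is defined by the inequalities $\lambda_j\geq 0$ for
those $j$ with $b\in Z_j$. After shrinking $B$ and discarding some indices,
we can assume that $0\in Z_j$ for all $j$. Then $\lambda_j(\kappa)>0$ for all
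$j$, and $\kappa$ is in the interior of every $C_b$.

Choose vectors as in Lemma \ref{weights}, and take one variable $z_{jk}$ of
each weight $\gamma_{jk}$. By (iii), no cone spanned by fewer than $\rho$
weights contains $\kappa$. Choose generators $t_{js}$ for the ideal of $Z_j$
in $O(B)$, taking none if $Z_j=B$. Apply Theorem \ref{machine} with
$\eta=\kappa$ and with one degree $\gamma_{j1}$ for each pair $(j,s)$. Let
$V_b$ be defined by the equations
$$h_{js}(x)=t_{js}(b)\,z_{j1},$$
and take $G=g$. For $b=0$, these equations are $h_{js}=0$. So, after shrinking
$B$, we have a morphism $B\arrow {\cal U}$ and hence a family $Y\arrow B$ of
K-stable $\Q$-factorial terminal Fano varieties. It remains to show that
$C(V_b)=C_b$. Note that every monomial of $h_{js}$ involves variables of all
the weights $e_1,\ldots,e_{\rho}$, by (i).

Let $v\in V_b^{\sst}$, and suppose that $\sigma(v)$ does not contain $C_b$.
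Since both cones contain $\kappa$ in their interior, some interior point $q$
of $C_b$ lies on the boundary of $\sigma(v)$. Then $q$ is in the cone spanned
by the weights of at most $\rho-1$ variables which are nonzero at $v$.
By (iii), these variables form one of the groups, say the $j$th. So
$z_{j1}(v)\neq 0$ and $\lambda_j(q)=0$. The second statement implies that
$b\not\in Z_j$, so that $t_{js}(b)\neq 0$ for some $s$. Hence
$h_{js}(v)\neq 0$. But then $\sigma(v)=\Sigma$, which contains $C_b$.
This contradiction shows that $C_b\subset C(V_b)$.

Conversely, let $b\in Z_j$. Choose $i$ with $\lambda_j(e_i)>0$. Let $v$ be the
point where the variables of the $j$th group and one variable of weight $e_i$
are 1, and all the others are 0. All the polynomials $h$ vanish at $v$, since
$\rho\geq 2$. So do the right sides of our equations, since $t_{js}(b)=0$.
Thus $v\in V_b$. The simplicial cone $\sigma(v)$ lies in the half-space
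$\lambda_j\geq 0$. By (ii), its facet $\lambda_j=0$ contains a nonzero point
$q$ of $P$. By (iii), its other facets do not meet $P-0$. So the segment from
$q$ to $\kappa$ stays in $\sigma(v)$, and $v$ is semistable. Therefore
$\lambda_j\geq 0$ on $C(V_b)$. This holds for all $j$ with $b\in Z_j$, and so
$C(V_b)\subset C_b$. \qed

\section{Degenerations of smooth Fano varieties}

An extremal ray of a $\rho$-dimensional cone is {\it simple} if it lies on
exactly $\rho-1$ facets.

\begin{theorem}
\label{smooth}
Let $C_b\subset\R^{\rho}$ be a semicontinuous family of cones on $B$. Suppose
that the cones have a common simple extremal ray, and that they all agree near
a nonzero point of that ray. After replacing $B$ by an open neighborhood of
$0$, there is a flat projective morphism $Y\arrow B$ with the following
properties. All the fibers are K-stable Fano varieties with factorial terminal
local complete intersection singularities, and the general fiber is smooth.
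There are identifications $N^1(Y_b)=\R^{\rho}$, given by $\Q$-divisors on $Y$,
such that $\Nef(Y_b)=C_b$ for all $b$.
\end{theorem}

The torus must now act freely on the semistable points, and so we cannot put
the weights in general position. We will allow unwanted walls in the ambient
toric variety, and remove them by equations.

{\bf Proof. }Put $d=\rho-1$. Choose rational coordinates $(s,y_1,\ldots,y_d)$
such that the given ray is the positive $s$-axis and the facets through it are
given by $y_k\geq 0$. Then
$$C_b=\{(s,y):y\geq 0,\ s\geq\varphi_b(y)\},$$
where $\varphi_b$ is the maximum of finitely many rational linear forms.
Replacing $s$ by $m's+m''\sum y_k$ for suitable positive integers $m'$ and
$m''$, we can assume that the coefficients of all these forms lie in
$\{1,\ldots,m\}$ for some $m$. In particular, $\varphi_b$ is nondecreasing in
each variable. For $\mu\in\{0,\ldots,m\}^d$, the set
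$$Z_{\mu}=\{b\in B:\mu\cdot y\leq\varphi_b(y)\text{ for all }y\geq 0\}$$
is closed, and $\varphi_b(y)$ is the maximum of $\mu\cdot y$ over the $\mu$
with $b\in Z_{\mu}$. Write $\varphi$ for the function $\varphi_b$ at a general
point $b$.

Let $e_0,e_1,\ldots,e_d$ be the standard basis of $M=\Z^{\rho}$. It will serve
as both bases in (a). Take one variable $z_{ki}$ of weight $e_k+ie_0$ for each
$1\leq k\leq d$ and $1\leq i\leq m$. Let $\kappa=\eta=(md+1,1,\ldots,1)$.
A set of weights spans a cone containing $\kappa$ if and only if it includes
$e_0$ and, for each $k$, a weight $e_k+ie_0$ with $0\leq i\leq m$. So (b) holds
and $r=1$. For a semistable point $v$, let $\mu_k(v)$ be the least $i\geq 0$
such that some variable of weight $e_k+ie_0$ is nonzero at $v$. Then
$$\sigma(v)=\{(s,y):y\geq 0,\ s\geq\mu(v)\cdot y\}.$$

Consider any $\mu$ with $Z_{\mu}\neq B$. There is a vector $a=a(\mu)\geq 0$ with
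$$\mu\cdot a>\varphi(a).$$
Since $\varphi$ is nondecreasing, we can take $a_k=0$ whenever $\mu_k=0$.
By perturbing and rescaling the other entries, we can assume that they are
positive integers, and that the equality $\mu'\cdot a=\mu\cdot a$ for
$\mu'\in\{0,\ldots,m\}^d$ implies that $\mu'_k=\mu_k$ whenever $\mu_k>0$. Put
$$d_{\mu}=(\mu\cdot a,a)\in M,\qquad
p_{\mu}=\prod_{k:\,\mu_k>0}z_{k\mu_k}^{a_k}.$$
The monomial $p_{\mu}$ has degree $d_{\mu}$. Choose nonzero generators
$t_{\mu l}$ for the ideal of $Z_{\mu}$ (the unit ideal if $Z_{\mu}$ is empty).

Apply Theorem \ref{machine} with one degree $d_{\mu}$ for each pair $(\mu,l)$,
and with more variables of weight $e_0$ than equations. Define $V_b$ by the
polynomials
$$F_{\mu l}(b)=\alpha_{\mu l}\,t_{\mu l}(b)\,p_{\mu}+F'_{\mu l}.$$
Here $\alpha_{\mu l}\in\C$, and $F'_{\mu l}$ is a polynomial of degree
$d_{\mu}$ in which $p_{\mu}$ does not occur. The parameters $(\alpha,F',G)$ form
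an affine space. For the choice $(0,h,g)$, the point $(F(0),G)$ is in
${\cal U}$. So the same is true for a general choice, which we now make. After
shrinking $B$, we get a family $Y\arrow B$ of K-stable Fano varieties with the
stated singularities.

Let us show that $C(V_b)=C_b$. Let $v\in V_b^{\sst}$ and $\mu=\mu(v)$. We claim
that $b\in Z_{\mu}$, and we can assume that $Z_{\mu}\neq B$. A monomial of degree
$d_{\mu}$ has, for each $k$, exactly $a_k$ factors with weights of the form
$e_k+ie_0$. If it is nonzero at $v$, then each of these factors has
$i\geq\mu_k$. Comparing the coefficients of $e_0$ shows that the monomial is
$p_{\mu}$. So
$$0=F_{\mu l}(b)(v)=\alpha_{\mu l}\,t_{\mu l}(b)\,p_{\mu}(v),$$
where $\alpha_{\mu l}$ and $p_{\mu}(v)$ are nonzero. This proves the claim.
Hence $\sigma(v)\supset C_b$, and so $C_b\subset C(V_b)$.

Conversely, let $\mu\cdot y$ be one of the forms with coefficients in
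$\{1,\ldots,m\}$ that define $\varphi_b$, so that $b\in Z_{\mu}$. Set the
variables $z_{k\mu_k}$ equal to 1, and all other variables except those of
weight $e_0$ equal to 0. Each $F_{\nu l}(b)$ then becomes a form of degree
$(\nu-\mu)\cdot a(\nu)$ in the variables of weight $e_0$. If this degree is
negative, the form is zero. If the degree is 0, then $\nu_k=\mu_k$ whenever
$\nu_k>0$, by the choice of $a(\nu)$. In that case $\nu\leq\mu$, so that
$b\in Z_{\nu}$, and the form is the constant $\alpha_{\nu l}t_{\nu l}(b)=0$.
The remaining forms have positive degree, and there are fewer of them than
variables. So they have a common nontrivial zero. That gives a point
$v\in V_b^{\sst}$ with $\mu(v)=\mu$. It follows that $C(V_b)\subset C_b$.

It remains to show that the general fiber is smooth. Before choosing the
parameters, fix a point $b_1\in B$ at which all the $t_{\mu l}$ are nonzero.
Then $(F(b_1),G)$ is a general collection of polynomials of the given degrees.
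Let $\Omega$ be the set of semistable points $v$ of affine space with
$Z_{\mu(v)}=B$. It is open, because each $\mu_k(v)$ is upper semicontinuous.
By the claim above, $V_{b_1}^{\sst}\subset\Omega$. For $v\in\Omega$ and $\mu$
with $Z_{\mu}\neq B$, we have
$$\mu(v)\cdot a(\mu)\leq\varphi(a(\mu))<\mu\cdot a(\mu).$$
So some monomial of degree $d_{\mu}$ is nonzero at $v$. The same holds in degree
$2N\kappa$. By Bertini's theorem, the equations $F(b_1)=0$ and $w^2=G$ meet
transversely over $\Omega$. The torus acts freely there, and so the projective
morphism $Y\arrow B$, which is defined before shrinking $B$, is smooth over
$b_1$. Hence its general fiber is smooth. \qed

\begin{corollary}
\label{facet}
Let $C_b\subset\R^{\rho}$ be any semicontinuous family of cones on $B$.
Over a neighborhood of $0$, there is a flat projective family of K-stable
factorial terminal Fano varieties $Y_b$ of Picard number $\rho+1$, with smooth
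general fiber, such that a fixed rational hyperplane $\R^{\rho}\subset N^1(Y_b)$
meets $\Nef(Y_b)$ in a facet equal to $C_b$ for all $b$.
\end{corollary}

{\bf Proof. }Choose rational coordinates $y$ in which all the $C_b$ lie in the
orthant $y\geq 0$. With $\lambda_j$ and $Z_j$ as in the proof of Theorem
\ref{main}, apply Theorem \ref{smooth} to the cones
$$\{(s,y):y\geq 0,\ s\geq 0,\ s+\lambda_j(y)\geq 0\text{ for all $j$ with }
b\in Z_j\}.$$
They form a semicontinuous family, they agree near the point $(1,0)$ of a simple
extremal ray, and their facets $s=0$ are the cones $C_b$. \qed

\section{A K-stable example with two nodes}

\begin{theorem}
\label{nodes}
For every odd $n\geq 17$, there is a flat projective family of K-stable
factorial terminal Fano $n$-folds $Y_t$ of Picard number 2, over a neighborhood
of $0$ in $A^1$, with the following properties. The fibers $Y_t$ with $t\neq 0$
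are smooth. The singular locus of $Y_0$ consists of two ordinary double points.
The cone $\Nef(Y_0)$ is strictly contained in $\Nef(Y_t)$ for $t\neq 0$.
\end{theorem}

The family is a double cover of Totaro's degeneration of $\P^{N+1}\times\P^N$
\cite[Theorem 1.1]{Totaro}, where $n=2N+1$.

{\bf Proof. }Let $M=\Z^2$, with its standard basis $e_1,e_2$ serving as both
bases in (a). Take variables $x_0,\ldots,x_{N+1}$ of weight $e_1$, variables
$y_0,\ldots,y_N$ of weight $e_2$, and one variable $z$ of weight $(1,1)$.
Let $\kappa=(2,1)$, $\eta=(1,1)$, $c=1$, and $d_1=(1,1)$. Then (b) holds, $r=1$,
and we can take $m_0=1$. Here $n_1=N+1$ and $n_2=N$, and conditions (1)--(4) in
the proof of Theorem \ref{machine} hold for $N\geq 8$. So that theorem applies
with these variables.

Since $h_1$ is a bilinear form in $x$ and $y$, the open set ${\cal U}$ contains
$(F,G)$ for a general bilinear form $F$ and a general $G$. After a linear change
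of the $x_i$, we have $F=\sum_{i=0}^Nx_iy_i$. Let $V_t$ be the hypersurface
$$x_0y_0+\cdots+x_Ny_N=tz,$$
and $Y_t$ the double cover of $X_t=V_t\git T$ given by $w^2=G$. For $t$ near 0,
these are K-stable factorial terminal Fano varieties of dimension $2N+1$.

A point is semistable if and only if $x\neq 0$ and $(y,z)\neq 0$. For $t\neq 0$,
the equation forces $y\neq 0$ at every such point of $V_t$. So $\Nef(Y_t)$ is
spanned by $e_1$ and $e_2$. For $t=0$, there are semistable points with $y=0$,
and so $\Nef(Y_0)$ is spanned by $e_1$ and $e_1+e_2$.

The semistable singular points of $V_0$ form one orbit, on which only $x_{N+1}$
and $z$ are nonzero. In the chart $x_{N+1}=z=1$, the family $X_t$ is
$\sum_{i=0}^Nx_iy_i=t$, the standard smoothing of an ordinary double point.
Since $G$ is general in a basepoint-free system, the branch divisor on $X_0$ is
smooth and misses that point. So $Y_0$ has exactly two ordinary double points,
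and the nearby fibers are smooth. \qed

\end{document}
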